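\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\TF}{{\rm TF}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Angular correlation and deformed Hellings-Downs curves from\\ nonlinear spin-2 ultralight dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing pulsar timing predictions for spin-2 ultralight dark matter treat it as a free field. In the underlying bimetric theory this requires $E=\rho/(\alpha^2m^2\mpl^2)\ll1$, which fails in part of the range of mass $m$ and coupling $\alpha$ probed by pulsar timing arrays. We derive the timing signal of a locally homogeneous field to all orders in $E$. Its angular correlation is a monopole plus a quadrupole at every frequency. At frequency $2m$ the self-interaction is as important as the known gravitational effect, however small $E$ is. We obtain the complete leading correlation there in closed form, and no bimetric potential reproduces the free-field result. In the minimal model we prove, for every amplitude and polarization, a lower bound on the quadrupole power that stays finite when $\alpha$ is lowered at fixed density $\rho$.
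\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Pulsar timing arrays (PTAs) have found evidence for a stochastic gravitational-wave background (SGWB) at nanohertz frequencies~\cite{NG,EPTA,PPTA,CPTA}. The evidence rests on the Hellings-Downs correlation between pulsars~\cite{HD}. Ultralight dark matter (ULDM) with mass near $10^{-23}$\,eV oscillates in the same band. It produces timing residuals whose angular pattern depends on its spin~\cite{KR,NIS}, and it can therefore deform the Hellings-Downs curve~\cite{ONS}.

Spin-2 ULDM is the massive graviton of ghost-free bimetric theory~\cite{HR,AM,Bab1,Bab2,MRU}. Two timing signals have been studied for it. The \emph{coupling effect} is linear in the field, has angular frequency $m$, and is proportional to the coupling $\alpha$~\cite{ALU}. Cai, Zhang and Zhang showed that its correlation is a pure quadrupole and found the resulting deformed Hellings-Downs curve~\cite{CZZ}. The \emph{gravitational effect} is sourced by the stress tensor of the field, has frequency $2m$, and is independent of $\alpha$~\cite{WCH}. Shi, Wu and Liu recently computed its correlation for a stochastic field with finite coherence length, finding a dominant quadrupole and a small monopole~\cite{SWL}.

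All of these calculations use the quadratic Fierz-Pauli action. The cubic vertex of the massive graviton, however, scales as $1/\alpha$, and perturbation theory requires field values below $\alpha\mpl$~\cite{Bab1,Bab2}. The relevant parameter is
\begin{equation}
E=\frac{h_0}{\alpha^2},\qquad h_0\equiv\frac{\rho}{m^2\mpl^2},
\label{Edef}
\end{equation}
where $\mpl$ is the reduced Planck mass. For a local density $\rho=0.4\,{\rm GeV/cm^3}$,
\begin{equation}
h_0\simeq5.2\times10^{-15}\left(\frac{10^{-23}\,{\rm eV}}{m}\right)^2 .
\end{equation}
Thus $E\simeq0.5$ at $\alpha=10^{-6}$ and $m=10^{-24}$\,eV, which is within the range considered in Ref.~\cite{CZZ}. Moreover, the $1/\alpha$ of the vertex cancels the $\alpha$ of the matter coupling. The self-interaction therefore competes with the gravitational effect even when $E\ll1$.

In this paper we compute the signal from the nonlinear field equations. As in Ref.~\cite{CZZ}, we assume that the field is locally homogeneous. There are three main results. Equations~\eqref{master} and \eqref{corr} give the signal and its correlation at all orders in $E$. Equation~\eqref{C2m} is the complete leading correlation at $2m$ for any bimetric potential and any polarization. Equation~\eqref{floor} is a nonperturbative lower bound on the signal in the minimal model.

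Section~\ref{sec2} describes the nonlinear background, and Sec.~\ref{sec3} derives the timing residuals. Section~\ref{sec4} gives the correlations and the deformed curves. Section~\ref{sec5} compares with earlier work and states the limitations. The field equations are derived in Appendix~\ref{appA}, and the bound is proved in Appendix~\ref{appB}.

\section{Nonlinear homogeneous background of spin-2 ULDM}\label{sec2}

\subsection{Field equations}

Matter is minimally coupled to the metric $g$, and the gravitational action is~\cite{HR}
\begin{align}
S=\frac{\mpl^2}{2}\int d^4x\Big[&\sqrt{-g}\,R(g)+\alpha^2\sqrt{-f}\,R(f)\nonumber\\
&-2\alpha^2m^2\sqrt{-g}\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big)\Big],
\label{action}
\end{align}
where $e_n$ are the elementary symmetric polynomials. We impose
\begin{gather}
\beta_0+3\beta_1+3\beta_2+\beta_3=0=\beta_1+3\beta_2+3\beta_3+\beta_4,\nonumber\\
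\beta_1+2\beta_2+\beta_3=1 .
\end{gather}
Then $f=g=\eta$ is a vacuum, and the graviton mass is $m\sqrt{1+\alpha^2}$. The potential has two free parameters, which we take to be $\beta_2$ and
\begin{equation}
\kappa\equiv\beta_1-\beta_3 .
\end{equation}
If $\beta_1,\beta_2,\beta_3\ge0$, then $|\kappa|\le1$.

Consider the homogeneous metrics
\begin{align}
ds_g^2&=-dt^2+\gamma_{ij}(t)dx^idx^j,\nonumber\\
ds_f^2&=-N^2(t)dt^2+\phi_{ij}(t)dx^idx^j .
\end{align}
The matrices $\gamma$ and $\phi$ need not be diagonal, so all five polarizations are included with arbitrary phases. Define
\begin{gather}
\Lambda=\sqrt{\gamma^{-1}\phi},\quad V=\det\Lambda,\quad
\cH=\frac{\gamma^{-1}\dot\gamma}{2},\quad \cK=\frac{\phi^{-1}\dot\phi}{2N},\nonumber\\
U=\sum_{n=0}^3\beta_ne_n(\Lambda),\qquad W=\sum_{n=0}^3\beta_{n+1}e_n(\Lambda),
\end{gather}
and $\Sigma=\Lambda\,\partial(U+NW)/\partial\Lambda$, that is,
\begin{align}
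\Sigma={}&(\beta_1+N\beta_2)\Lambda+(\beta_2+N\beta_3)\big(e_2(\Lambda)\one-V\Lambda^{-1}\big)\nonumber\\
&+(\beta_3+N\beta_4)V\one .
\label{Sigma}
\end{align}
Writing $\sqrt\gamma$ for $\sqrt{\det\gamma}$, and likewise for $\phi$, the exact equations are (Appendix~\ref{appA})
\begin{align}
(\tr\cH)^2-\tr\cH^2&=2\alpha^2m^2U,\label{Cg}\\
(\tr\cK)^2-\tr\cK^2&=2m^2W/V,\label{Cf}\\
\frac{d}{dt}\big[\sqrt\phi\,(\cK-\one\tr\cK)\big]&=-m^2\sqrt\gamma\,(NW\one+\Sigma),\label{Ef}\\
\frac{d}{dt}\big[\sqrt\gamma\,\cH+\alpha^2\sqrt\phi\,\cK\big]&=\alpha^2m^2\sqrt\gamma\,(U+NW)\one.\label{sum}
\end{align}
Equation~\eqref{Cg} is the Friedmann equation with density $\rho=\alpha^2m^2\mpl^2U$. Hence $U$ equals the parameter $E$ of Eq.~\eqref{Edef}.

The couplings of interest are $\alpha\lesssim10^{-5}$~\cite{ALU,WCH}. We therefore work at leading order in $\alpha$ with $E$ fixed but arbitrary. Equation~\eqref{sum} allows the shear of $g$ to be $O(\alpha^2)$, and we choose the integration constant accordingly. Equation~\eqref{Cg} then gives
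\begin{equation}
\cH=H\one+O(\alpha^2),\qquad 3H^2=\alpha^2m^2U .
\label{Hubble}
\end{equation}
On times much shorter than $H^{-1}\simeq5\times10^7$\,yr we may set $\gamma=\one$ in Eqs.~\eqref{Cf} and \eqref{Ef}. These form a closed system for $\Lambda=\phi^{1/2}$ and $N$, in which $U=E$ is the conserved energy. We write
\begin{equation}
\Lambda=\exp(b\one+X),
\end{equation}
with $X$ symmetric and traceless. The five components of $X$ are the dark matter field.

\subsection{Small amplitude}

Let $E\ll1$, with $\beta_n=O(1)$ and $X=O(E^{1/2})$. The condition $U=E$ gives $b=O(E)$, and the trace of Eq.~\eqref{Ef} then gives $N=1+O(E)$. Put $p_n=\tr X^n$. Using $e_1=e^b\tr e^X$ and $e_2=e^{2b}\tr e^{-X}$, we have
\begin{align}
E&=3b+\frac{1+\kappa}{4}p_2+\frac{\beta_1-\beta_2}{6}p_3+O(E^2),\label{Uexp}\\
W&=-E+\frac12p_2+\frac\kappa6p_3+O(E^2).\label{Wexp}
\end{align}
Also $V\cK=\dot X+\dot b\one-[X,\dot X]+O(E^{3/2})$, where the commutator is antisymmetric. The symmetric trace-free (TF) part of Eq.~\eqref{Ef} is therefore
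\begin{equation}
\ddot X+m^2X=-\frac\kappa2m^2(X^2)_\TF+O(E^{3/2}).
\end{equation}
Its solution is
\begin{align}
X={}&\Big[\psi e^{-imt}+\frac\kappa6(\psi^2)_\TF\,e^{-2imt}+{\rm c.c.}\Big]\nonumber\\
&-\frac\kappa2(\psi\bar\psi+\bar\psi\psi)_\TF+O(E^{3/2}),
\label{Xsol}
\end{align}
where $\psi$ is a complex symmetric traceless matrix and a bar denotes complex conjugation. The constraint~\eqref{Cf} reads $2E=\tr\dot X^2/m^2+\tr X^2$ at leading order, so
\begin{equation}
\psi=\sqrt{E/2}\;\varepsilon,\qquad \tr(\varepsilon\bar\varepsilon)=1 .
\end{equation}
The omitted cubic terms make the polarization $\varepsilon$ and its phase drift at a rate $O(mE)$.

\subsection{Arbitrary amplitude in the minimal model}

Now take $\beta_1=\beta_2=0$ and $\beta_3=1$, so that $\kappa=-1$. For the metric $f$ this is the minimal model of massive gravity. Its homogeneous solutions were studied by Mourad and Steer~\cite{MS}, who found the constant determinant and the diagonal form of the equations below.

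Put $y=\tr\Lambda^{-1}$. Then
\begin{gather}
U=V-1,\qquad W=V(y-3),\nonumber\\
NW\one+\Sigma=V\big\{[1+2N(y-3)]\one-N\Lambda^{-1}\big\}.
\end{gather}
Hence $V=1+E$ is constant and $\tr\cK=0$. Let a prime denote $d/d\eta$, where $d\eta=mN\,dt$, and define
\begin{equation}
k=\frac{\cK}{m}=\tfrac12\phi^{-1}\phi',\quad Q=\tr k^2\ge0,\quad q=V^{-1/3}.
\end{equation}
The trace-free part of Eq.~\eqref{Ef}, the constraint~\eqref{Cf} and the trace of Eq.~\eqref{Ef} become, respectively,
\begin{equation}
k'=(\Lambda^{-1})_\TF,\qquad \frac Q2+y=3,\qquad \frac1N=1+\frac56Q .
\label{min}
\end{equation}
The eigenvalues of $\Lambda^{-1}$ have product $q^3$ and sum at most $3$. Thus $\Lambda$ and $k$ stay in a compact set, and $1/6<N\le1$. Every solution is regular for all time, whatever its amplitude and polarization. For diagonal $\Lambda$, Eq.~\eqref{min} is the periodic three-particle Toda lattice~\cite{Toda}, although we will not need its integrability.

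As an example, take $\Lambda^{-1}=q\,{\rm diag}(e^s,e^s,e^{-2s})$. The motion and its period $T$ are given by
\begin{equation}
3s'^2+q(2e^s+e^{-2s})=3,\quad mT=\oint(1+5s'^2)\,d\eta .
\end{equation}
For small $E$ we have $s''=-q(s-s^2/2+s^3/2+\dots)$ with squared amplitude $E/3$. The frequency in $\eta$ is $\sqrt q\,(1+E/36)$, and the mean of $5s'^2$ is $5E/6$. For large $E$, $s$ crosses an interval of length $\frac12\ln E+O(1)$, with $|s'|\simeq1$ away from the ends. The fundamental frequency is therefore
\begin{equation}
\frac{2\pi}{mT}\simeq
\begin{cases}1-\frac{35}{36}E,&E\ll1,\\[2pt] \pi/(3\ln E),&\ln E\gg1 .\end{cases}
\label{freq}
\end{equation}

\section{Pulsar timing residuals induced by spin-2 ULDM}\label{sec3}

Photons and clocks see only $g$. We write $\gamma=a_0^2(t)(\one+2\chi)$, where $a_0$ is the smooth expansion and $\chi=O(\alpha^2)$ oscillates. By Eq.~\eqref{Hubble},
\begin{equation}
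\frac1{\sqrt\gamma}\frac{d}{dt}(\sqrt\gamma\,\cH)=\dot\cH+\alpha^2m^2U\one+O(\alpha^3).
\end{equation}
The term in $U$ cancels in Eq.~\eqref{sum}, leaving
\begin{equation}
\ddot\chi=-\alpha^2\Big[\frac{d}{dt}(V\cK)-m^2NW\one\Big]_{\rm osc},
\label{master}
\end{equation}
where ``osc'' removes the time average. This holds to all orders in $E$ on any regular solution. The right side is symmetric, because Eq.~\eqref{Ef} conserves the antisymmetric part of $V\cK$. The time average belongs to $a_0$, or to the quasistatic potential in a galaxy, and is absorbed by the fit of the pulsar spin and spin-down.

Decompose $\chi=A\one+\sigma$ with $\sigma$ traceless. For a pulsar at distance $L_a$ in direction $n_a$, the redshift is
\begin{equation}
z_a=n_a^in_a^j\big[\chi_{ij}(t,{\bf x}_{\rm E})-\chi_{ij}(t-L_a,{\bf x}_a)\big],
\label{redshift}
\end{equation}
and the residual is $\Delta T_a=\int z_a\,dt$. Here the field may vary slowly between the Earth and the pulsar. We neglect its gradients, which are of relative order $v\sim10^{-3}$ in a standard halo~\cite{CZZ,SWL}.

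For small $E$, let $A_\omega$, $\sigma_\omega$, and so on denote the coefficients of $e^{-i\omega t}$. The trace-free part of Eq.~\eqref{master} gives $\sigma_\omega=-\alpha^2X_\omega$ through order $E$. The trace gives
\begin{equation}
A_\omega=-\alpha^2\Big(b_\omega+\frac{m^2}{\omega^2}W_\omega\Big)
\label{Aomega}
\end{equation}
through order $E^{3/2}$. From Eq.~\eqref{Xsol},
\begin{gather}
(p_2)_{2m}=\tr\psi^2,\qquad (p_2)_m=-\frac{5\kappa}{3}\tr(\psi^2\bar\psi),\nonumber\\
(p_3)_m=3\tr(\psi^2\bar\psi).
\end{gather}
We insert these into Eqs.~\eqref{Uexp}, \eqref{Wexp} and \eqref{Aomega}, using $\beta_1-\beta_2=(1+\kappa)/2-2\beta_2$. The first two harmonics are
\begin{align}
\sigma_m&=-\alpha^2\psi,&
A_m&=-\lambda\alpha^2\tr(\psi^2\bar\psi),\label{first}\\
\sigma_{2m}&=-\frac{\kappa h_0}{12}(\varepsilon^2)_\TF,&
A_{2m}&=\frac{(2\kappa-1)h_0}{48}\tr\varepsilon^2,\label{second}
\end{align}
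where
\begin{equation}
\lambda=\frac{5\kappa^2-10\kappa-3+12\beta_2}{36}.
\end{equation}
Each amplitude has relative corrections $O(E)$. The term $\sigma_m$ is the known coupling effect. The second harmonic is independent of $\alpha$, but it depends on the self-interaction through $\kappa$.

\section{Angular correlation curve}\label{sec4}

\subsection{Angular correlation of spin-2 ULDM}

For distinct pulsars the pulsar terms carry large, unrelated phases $\omega L_a$, so we keep the Earth term, as in Refs.~\cite{ONS,CZZ}. We average over time and over pulsar pairs with separation $\zeta$, which is equivalent to averaging over the orientation of the field. For a symmetric traceless matrix $B$, the pair average of $n_a^iB_{ij}n_a^j$ vanishes, and
\begin{equation}
\av{(n_a^iB_{ij}n_a^j)(n_b^k\bar B_{kl}n_b^l)}=\frac2{15}\tr(B\bar B)P_2(\cos\zeta).
\end{equation}
The correlation $C_{ab}(\tau)=\av{\Delta T_a(t)\Delta T_b(t+\tau)}$ is therefore
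\begin{gather}
C_{ab}(\tau)=\sum_{\omega>0}\big[C_0(\omega)+C_2(\omega)P_2(\cos\zeta)\big]\cos\omega\tau,\nonumber\\
C_0=\frac{2|A_\omega|^2}{\omega^2},\qquad C_2=\frac{4\tr(\sigma_\omega\bar\sigma_\omega)}{15\,\omega^2}.
\label{corr}
\end{gather}
For a continuous spectrum the sum is an integral. Nonlinearity adds frequencies and a monopole, but no other multipole at any order in $E$.

At the fundamental frequency, Eq.~\eqref{first} gives
\begin{equation}
C_2(m)=\frac{2\alpha^2h_0}{15m^2},\qquad
\frac{C_0(m)}{C_2(m)}=\frac{15}{8}\lambda^2E^2|\tr(\varepsilon^2\bar\varepsilon)|^2 .
\label{Cm}
\end{equation}
The first formula is the result of Ref.~\cite{CZZ}, with $\Phi_{\rm DM}=2C_2$. Their coupling is $2\alpha$ in our normalization, since they write $\delta g_{ij}=-\alpha M_{ij}/\mpl$ with $\rho=\frac12\tr(\dot M^2+m^2M^2)$. The second formula is the leading departure from a pure quadrupole.

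At the second harmonic, Eq.~\eqref{second} gives
\begin{gather}
C_0(2m)+C_2(2m)P_2=\frac{h_0^2}{8m^2}\,\mathcal G(\zeta),\nonumber\\
\mathcal G(\zeta)=\frac{(2\kappa-1)^2}{576}\,w_0+\frac{\kappa^2}{270}\,w_2\,P_2(\cos\zeta).
\label{C2m}
\end{gather}
The polarization enters only through
\begin{equation}
w_0=|\tr\varepsilon^2|^2,\qquad w_2=\tr\big[(\varepsilon^2)_\TF(\bar\varepsilon^2)_\TF\big].
\end{equation}
No assumption on the statistics of the field has been made. A traceless $3\times3$ matrix obeys $\tr\varepsilon^4=\frac12(\tr\varepsilon^2)^2$. Every linear polarization (real $\varepsilon$) therefore has $w_0=1$ and $w_2=1/6$. A pure spin-$\pm2$ state has $\varepsilon^2=0$ and no second harmonic.

For an unpolarized Gaussian field, evaluate $h_0$ at the mean density and write $\varepsilon=\sum_{I=1}^5\varepsilon_It_I$ in a real orthonormal basis, with $\av{\varepsilon_I\bar\varepsilon_J}=\delta_{IJ}/5$. Wick's theorem gives $\av{w_0}=2/5$ and $\av{w_2}=2D/25$, where $D=\sum_{IJK}[\tr(t_It_Jt_K)]^2$. To find $D$, average the identity $\tr[(Y^2)_\TF]^2=(\tr Y^2)^2/6$ over a real $Y$ with independent unit Gaussian components. This gives $2D=35/6$, so $\av{w_2}=7/30$ and
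\begin{equation}
\mathcal G(\zeta)=\frac{(2\kappa-1)^2}{1440}+\frac{7\kappa^2}{8100}P_2(\cos\zeta).
\label{Ggauss}
\end{equation}
The two terms cannot vanish together. Minimizing over $\kappa$ gives $1440\,\mathcal G(0)\ge14/59$, with equality at $\kappa=45/118$.

The amplitudes~\eqref{second} are local and quadratic in the field. For a Gaussian halo, the pulsar terms and the finite coherence length are therefore included by using Eq.~\eqref{Ggauss} as the angular kernel in Eq.~(3.13) of Ref.~\cite{SWL}.

\subsection{Lower bound at arbitrary amplitude}

According to Eq.~\eqref{Cm}, the coupling effect disappears as $\alpha\to0$ at fixed $\rho$ and $m$. But this limit sends $E\to\infty$, where neither Eq.~\eqref{Cm} nor Eq.~\eqref{C2m} applies. In the minimal model we can control all values of $E$.

Let $S$ be the symmetric part of $k$. Equation~\eqref{master} gives
\begin{equation}
\dot\sigma=-m(\alpha^2+h_0)\,(S-\av S),
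\label{sigdot}
\end{equation}
because $\alpha^2V=\alpha^2+h_0$. Consider any solution of Eq.~\eqref{min} with $E>0$ whose long-time averages and autocorrelations exist. This includes all periodic and quasiperiodic solutions and, by the ergodic theorem, almost all initial data. In Appendix~\ref{appB} we prove
\begin{align}
\av{\tr\dot\sigma^2}&\ge\frac23\,m^2h_0(\alpha^2+h_0),\label{B1}\\
\av{\tr\ddot\sigma^2}&\le\frac32\,m^2\av{\tr\dot\sigma^2}.\label{B2}
\end{align}
The first inequality bounds the power from below. The second prevents it from moving to high frequencies, where the residuals would be small.

By Eq.~\eqref{corr}, $\av{\tr\dot\sigma^2}=\frac{15}2\sum\omega^4C_2$ and $\av{\tr\ddot\sigma^2}=\frac{15}2\sum\omega^6C_2$. H\"older's inequality gives
\begin{equation}
\Big(\sum\omega^4C_2\Big)^3\le\Big(\sum C_2\Big)\Big(\sum\omega^6C_2\Big)^2 .
\end{equation}
Combining these relations, we obtain
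\begin{equation}
\sum_{\omega>0}C_2(\omega)\ \ge\ \frac{16}{405}\,\frac{h_0(\alpha^2+h_0)}{m^2}
\label{floor}
\end{equation}
for every amplitude and polarization. The right side is $8/27$ times the linear result~\eqref{Cm}, with $\alpha^2$ replaced by $\alpha^2+h_0$. The bound is thus within a factor $27/8$ of the true power for $E\ll1$, and it remains nonzero as $\alpha\to0$.

In particular, the sky-averaged rms Earth term obeys
\begin{equation}
\Delta T_{\rm rms}\ge\frac{4h_0}{\sqrt{405}\,m}\simeq68\,{\rm ns}\left(\frac{10^{-23}\,{\rm eV}}{m}\right)^3
\end{equation}
for $\rho=0.4\,{\rm GeV/cm^3}$. This is $4.5$ times the rms Earth term $h_0/(16\sqrt2\,m)$ of scalar ULDM with the same mass and density~\cite{KR}.

\subsection{Deformation of the Hellings-Downs curve}

Let $\Phi_{\rm GW}$ be the SGWB power in a frequency bin, and let $C_0$ and $C_2$ be the dark matter powers in that bin. We normalize the Hellings-Downs curve to $\Gamma_{\rm HD}(0)=1/2$. The two signals are independent, so their correlations add, and the effective curve of Refs.~\cite{ONS,CZZ} generalizes to
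\begin{equation}
\Gamma_{\rm eff}(\zeta)=\frac{\Phi_{\rm GW}\Gamma_{\rm HD}(\zeta)+C_0+C_2P_2(\cos\zeta)}{\Phi_{\rm GW}+2C_0+2C_2}.
\label{Geff}
\end{equation}
For $E\ll1$ the curve is deformed near $m$ and near $2m$. Near $2m$, the dark matter part alone is
\begin{equation}
\Gamma_{\rm DM}(\zeta)=\frac12\,\frac{(2\kappa-1)^2+r\kappa^2P_2(\cos\zeta)}{(2\kappa-1)^2+r\kappa^2},
\end{equation}
where $r=32w_2/(15w_0)$. This equals $16/45$ for linear polarization and $56/45$ for an unpolarized Gaussian field.

Table~\ref{tab} lists some cases. The curve is a pure monopole at $\kappa=0$ and a pure quadrupole at $\kappa=1/2$. For the Gaussian field it is positive at all angles unless $0.36\lesssim\kappa\lesssim0.83$. It then has no region of anticorrelation, unlike both the Hellings-Downs curve and the free-field prediction.

\begin{table}[t]
\caption{Correlation at frequency $2m$ for an unpolarized Gaussian field, from Eq.~\eqref{Ggauss}. The last row is the free-field result~\eqref{GFP}.}
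\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Model & $1440\,\mathcal G(0)$ & $C_2/C_0$ & $\Gamma_{\rm DM}(\pi/2)$\\ \hline
$\kappa=-1$ & 10.24 & 0.14 & $0.41$\\
$\kappa=0$ & 1 & 0 & $0.50$\\
$\kappa=1/2$ & 0.31 & $\infty$ & $-0.25$\\
$\kappa=1$ & 2.24 & 1.24 & $0.08$\\
Free field~\cite{SWL} & 45.8 & 44.8 & $-0.23$
\end{tabular}
\end{ruledtabular}
\end{table}

The steep spectrum of the background favors the second harmonic. Take $\Phi_{\rm GW}\propto\omega^{-13/3}$, $\kappa=-1$ and linear polarization. The ratio of dark matter power to background power at $2m$ is then about $0.3E$ times the same ratio at $m$.

\section{Conclusion and Discussion}\label{sec5}

We have extended the angular correlation of spin-2 ULDM from the free field to the nonlinear bimetric theory. The pure quadrupole of Ref.~\cite{CZZ} is the leading term for $E\ll1$. Beyond that term the line shifts, gains a monopole, and is accompanied by harmonics. In the minimal model its total power cannot be removed by lowering the coupling.

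Our second harmonic differs at order one from the gravitational effect of Refs.~\cite{WCH,SWL}. Those works use the stress tensor of the quadratic Fierz-Pauli action. In our variables, the metric in Eqs.~(2.16) and (2.17) of Ref.~\cite{SWL} is
\begin{equation}
\sigma_{2m}=-\frac{h_0}{2}(\varepsilon^2)_\TF,\qquad A_{2m}=\frac{h_0}{48}\tr\varepsilon^2 .
\end{equation}
Inserting it into Eq.~\eqref{corr} gives
\begin{equation}
\mathcal G_{\rm free}=\frac1{1440}+\frac7{225}P_2(\cos\zeta),
\label{GFP}
\end{equation}
which is their Eq.~(4.3). This checks our averages and normalization. To match Eq.~\eqref{GFP} with Eq.~\eqref{Ggauss} one would need both $|2\kappa-1|=1$ and $|\kappa|=6$, which is impossible. For $|\kappa|\le1$, the free-field power exceeds the bimetric one by a factor between about $4.5$ and $190$.

The difference has a simple origin. In terms of the massless and massive modes, $\delta g\sim(G-\alpha M)/\mpl$. The cubic vertex drives $M$ at frequency $2m$ with amplitude $M^2/(\alpha\mpl)$. This contributes $M^2/\mpl^2$ to $g$, the same order as the response of $G$. A quadratic field redefinition moves terms between the two contributions, and only their sum is observable. Equation~\eqref{master} gives that sum directly.

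Anisotropic homogeneous solutions of bimetric theory have been studied in cosmology~\cite{MV,AoM,MAFM}. The conservation law given by the trace-free part of Eq.~\eqref{sum} is known there for diagonal metrics; see, for example, Eqs.~(45) and (46) of Ref.~\cite{MAFM}. To our knowledge, the correlations derived here beyond linear order and the bound~\eqref{floor} are new.

The results have three limitations. First, local homogeneity is an assumption. We have not studied the stability of these solutions to inhomogeneous perturbations, or their formation in a halo. For $E\gtrsim v^2$ the nonlinear frequency shift exceeds the kinetic one, so Gaussian statistics are not guaranteed. In that case one should use Eq.~\eqref{C2m}, which does not assume them.

Second, the bound~\eqref{floor} is proved only for the minimal model and at leading order in $\alpha$. That approximation requires $|\chi|\ll1$ and oscillation periods much shorter than $H^{-1}$.

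Third, the bound concerns the total power. At large $E$ the signal moves to lower frequency, as in Eq.~\eqref{freq}, and part of it may be absorbed by the timing fit. Turning the bound into an exclusion therefore requires an analysis of data, which we have not performed. Equations~\eqref{min}, \eqref{master} and \eqref{Geff} supply the templates for such an analysis.

\appendix

\section{Homogeneous equations of bimetric theory}\label{appA}

Restore a lapse $N_g$ for $g$, with $\cH=\gamma^{-1}\dot\gamma/(2N_g)$. The ansatz is then the most general one invariant under translations and ${\bf x}\to-{\bf x}$, so it may be inserted into the action. Since $\sqrt{g^{-1}f}={\rm diag}(N/N_g,\Lambda)$, Eq.~\eqref{action} reduces to
\begin{align}
\frac{L}{\mpl^2}={}&\frac{N_g\sqrt\gamma}{2}\big[\tr\cH^2-(\tr\cH)^2\big]\nonumber\\
&+\alpha^2\frac{N\sqrt\phi}{2}\big[\tr\cK^2-(\tr\cK)^2\big]\nonumber\\
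&-\alpha^2m^2\sqrt\gamma\,(N_gU+NW).
\label{Lag}
\end{align}
Varying the two lapses and setting $N_g=1$ gives Eqs.~\eqref{Cg} and \eqref{Cf}.

Under $\delta\phi=2\phi Y$ we have
\begin{gather}
\delta\cK=\dot Y/N+2[\cK,Y],\qquad\delta\sqrt\phi=\sqrt\phi\,\tr Y,\nonumber\\
\delta(U+NW)=\tr(\Sigma Y).
\end{gather}
The commutator drops out of the traces. Integrating by parts and using Eq.~\eqref{Cf} gives Eq.~\eqref{Ef}.

Under $\delta\gamma=2\gamma Y$ we have instead $\delta(U+NW)=-\tr(\Sigma Y)$. With Eq.~\eqref{Cg}, the same steps give
\begin{equation}
\frac{d}{dt}\big[\sqrt\gamma(\cH-\one\tr\cH)\big]=-\alpha^2m^2\sqrt\gamma\,\big[(2U+NW)\one-\Sigma\big].
\end{equation}
Adding $\alpha^2$ times Eq.~\eqref{Ef} cancels $\Sigma$. Since $Z-\one\tr Z=c\one$ implies $Z=-c\one/2$, we obtain Eq.~\eqref{sum}.

For $\gamma=\one$ and $N_g=1$, the Lagrangian~\eqref{Lag} has no explicit time dependence. On the constraint~\eqref{Cf} its energy is $\alpha^2m^2\mpl^2U$, so $U$ is conserved.

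\section{Proof of the lower bound}\label{appB}

Write $|B|^2=\tr(BB^T)$. Besides the time average $\av F$, we use the average over $\eta$, $\av F_\eta=\av{NF}/\av N$. If $F$ is bounded, then $\av{F'}_\eta=0$. Define
\begin{gather}
\bar Q=\av Q_\eta,\qquad \nu=\av{1/N}_\eta=1+\tfrac56\bar Q,\nonumber\\
J=\av{\tr(SX')}_\eta,\qquad \mathcal V=\av{|S-\av S|^2}.
\end{gather}
Then $\av F=\av{F/N}_\eta/\nu$. Let $X_i$ be the eigenvalues of $X$, and let $x_i=qe^{-X_i}$ be those of $\Lambda^{-1}$.

\emph{Step 1: pointwise inequalities.} At a given instant, use a basis in which $X$ is diagonal, and put $d_{ij}=X_i-X_j$. The derivative of the matrix exponential gives
\begin{equation}
k_{ij}=X'_{ij}\,\frac{1-e^{-2d_{ij}}}{2d_{ij}},
\end{equation}
where the fraction equals $1$ if $d_{ij}=0$. Hence
\begin{align}
Q&=\sum_{ij}(X'_{ij})^2\,\frac{\sinh^2d_{ij}}{d_{ij}^2},\nonumber\\
\tr(SX')&=\sum_{ij}(X'_{ij})^2\,\frac{\sinh2d_{ij}}{2d_{ij}} .
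\end{align}
Since $1\le\sinh d/d\le\cosh d$,
\begin{equation}
|X'|^2\le Q\le\tr(SX').
\label{point}
\end{equation}
In particular $J\ge\bar Q$. Also $\bar Q>0$. Otherwise $\av{\tr(SX')}_\eta$ would vanish too, because the $d_{ij}$ are bounded, and the first line of Eq.~\eqref{virineq} below would give $0\ge3(1-q)$.

\emph{Step 2: virial identity.} By Eq.~\eqref{min}, $S'=(\Lambda^{-1})_\TF$. Averaging $[\tr(SX)]'$ gives
\begin{equation}
J=-\av{\tr(X\Lambda^{-1})}_\eta .
\label{virial}
\end{equation}
The inequality $ue^u\ge e^u-1$, applied to $u=-X_i$, gives $-\tr(X\Lambda^{-1})\ge y-3q$. Using $y=3-Q/2$, we find
\begin{align}
J&\ge3(1-q)-\bar Q/2\nonumber\\
&\ge3(1-q)-J/2 .
\label{virineq}
\end{align}
Therefore
\begin{equation}
J\ge2(1-q)\ge\frac23(1-q^3)=\frac{2E}{3(1+E)} .
\label{Jlow}
\end{equation}

\emph{Step 3: the variance.} Since $\av{X'}_\eta=0$, we may replace $S$ by $S-\av S$ in the definition of $J$. The Cauchy-Schwarz inequality then gives
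\begin{equation}
J^2\le\big\langle|S-\av S|^2/N\big\rangle_\eta\,\av{N|X'|^2}_\eta .
\end{equation}
The first factor equals $\nu\mathcal V$. By Eq.~\eqref{point}, $N|X'|^2\le Q/(1+5Q/6)$. This function of $Q$ is concave, so the second factor is at most $\bar Q/\nu$. Thus
\begin{equation}
\mathcal V\ge J^2/\bar Q\ge J .
\label{Var}
\end{equation}
By Eq.~\eqref{sigdot}, $\av{\tr\dot\sigma^2}=m^2(\alpha^2+h_0)^2\mathcal V$. Since $E/(1+E)=h_0/(\alpha^2+h_0)$, Eqs.~\eqref{Jlow} and \eqref{Var} prove Eq.~\eqref{B1}.

\emph{Step 4: the mean frequency.} The inequality of arithmetic and geometric means, together with $y\le3$, gives
\begin{equation}
q\le\frac13\Big[\frac{25}{64}x_1+\frac85(x_2+x_3)\Big]\le\frac85-\frac25x_1 .
\end{equation}
The same holds for $x_2$ and $x_3$. With Eq.~\eqref{Jlow}, every eigenvalue therefore obeys
\begin{equation}
x_i\le x_*\equiv4-\frac52q\le\frac32\Big(1+\frac56J\Big).
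\label{xstar}
\end{equation}
Next, $|x_i-x_j|\le x_*|\ln x_i-\ln x_j|$, so
\begin{align}
|(\Lambda^{-1})_\TF|^2&=\frac13\sum_{i<j}(x_i-x_j)^2\nonumber\\
&\le\frac{x_*}3\sum_{i<j}(x_i-x_j)(\ln x_i-\ln x_j)\nonumber\\
&=-x_*\tr(X\Lambda^{-1}).
\end{align}
We have $\dot S=mN(\Lambda^{-1})_\TF$ and $N\le1$. With Eq.~\eqref{virial},
\begin{equation}
\av{|\dot S|^2}=\frac{m^2}{\nu}\av{N|(\Lambda^{-1})_\TF|^2}_\eta\le\frac{m^2x_*J}{\nu}.
\end{equation}
Dividing by $\mathcal V\ge J^2/\bar Q$ gives
\begin{equation}
\frac{\av{|\dot S|^2}}{m^2\mathcal V}\le\frac{x_*}{J}\,\frac{\bar Q}{1+\frac56\bar Q}\le\frac{x_*}{1+\frac56J}\le\frac32 .
\end{equation}
The second inequality uses $\bar Q\le J$, and the third uses Eq.~\eqref{xstar}. By Eq.~\eqref{sigdot}, this is Eq.~\eqref{B2}.

\end{document}
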